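\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GK}{\mathrm{GKdim}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\fk}[1]{\mathfrak{#1}}

\begin{document}

\title[Zariski cancellation is not a Morita invariant]{Projective Ideals, Azumaya Algebras and the Failure of Morita Invariance for Zariski Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra $A$ is cancellative if $A[x]\cong B[x]$ implies $A\cong B$. We show that this property is not a Morita invariant. Over every field we construct infinitely many pairwise non-isomorphic affine Azumaya domains, with one and the same smooth cancellative center, whose polynomial rings are all isomorphic. None of them is cancellative, although all their matrix rings of size at least two are. They are the endomorphism rings of projective right ideals, obtained by modifying a free module along a double divisor. In characteristic zero we also determine where the phenomenon begins. Every affine algebra of Gelfand--Kirillov dimension at most one is cancellative, with no primeness or chain condition, while Morita invariance fails in dimension two. The examples include explicit orders which are Morita equivalent to a polynomial ring over a quantum torus.
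\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation and overview}
The cancellation problem asks whether an algebra can be recovered from its polynomial ring. Abhyankar, Eakin and Heinzer \cite{AEH} proved that it can for commutative domains of transcendence degree one over a field. Hochster \cite{Ho} gave a counterexample in higher dimension, and Danielewski \cite{Da} found one among smooth complex surfaces.

The systematic study of the noncommutative problem began with Bell and Zhang \cite{BZ}. They showed that, over an algebraically closed field of characteristic zero, a noncommutative affine domain of Gelfand--Kirillov dimension two is cancellative. Lezama, Wang and Zhang \cite{LeWZ} treated algebras with zero divisors, and proved cancellation for affine prime algebras of dimension one over an algebraically closed field. Bell, Hamidizadeh, Huang and Venegas \cite{BHHV} proved it for affine domains of dimension one over any field of characteristic zero, and gave a counterexample in positive characteristic. A version of the problem up to Morita equivalence was introduced by Lu, Wu and Zhang \cite{LuWZ}. Further results can be found in \cite{TVZ} and in the survey \cite{HTW}.

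Many of the criteria in these papers are conditions on the center, and they do not distinguish between Morita equivalent algebras. This leads to a basic question about the notion itself (see \cite{LeWZ,LuWZ,HTW} for its context).
\begin{quote}
\emph{Is an algebra which is Morita equivalent to a cancellative algebra again cancellative?}
\end{quote}
To our knowledge it has remained open. The usual way of producing noncommutative counterexamples to cancellation, by tensoring a commutative one with a central algebra, does not help. It puts the failure in the center, which is a Morita invariant.

The aim of this paper is to answer the question negatively. The answer is negative even for Azumaya domains over a smooth center, and even when the Morita equivalence is the one between $A$ and $M_2(A)$.

\subsection{Description of the main results}
Sections \ref{sec:cancel}--\ref{sec:iso} contain the construction. We start from an Azumaya domain $\Lambda_0$ over a factorial ring $R$, which splits along a prime divisor $s=0$. To each $g\in R[t]$ we attach a projective right ideal $P_g$ of $\Lambda_0[t]$, depending only on $g$ modulo $s^2$, and we study the rings $A_g=\End(P_g)$. Passing to matrices erases the dependence on $g$. Adjoining a variable erases the difference between $t$ and $t+st^m$. However, the ring $A_{t+st^m}$ itself remembers $m$. The general statement is Theorem \ref{thm:main}. With the examples of Section \ref{sec:appl}, it gives the following.

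\medskip
\noindent{\sc Theorem A.} \emph{Let $k$ be any field. There are affine noetherian domains $A(2),A(3),\dots$ of Gelfand--Kirillov dimension three, all Azumaya over the same smooth, strongly cancellative $k$-algebra, such that:
\begin{enumerate}[(i)]
\item the $A(m)$ are pairwise non-isomorphic, even as rings;
\item the algebras $A(m)[x]$ are all isomorphic;
\item for each $r\geq2$, the algebras $M_r(A(m))$ are all isomorphic, and they are strongly cancellative.
\end{enumerate}
If the Brauer group of $k$ is not zero, there are such domains of dimension two.}
\medskip

The $A(m)$ are also Morita cancellative in the sense of \cite{LuWZ}. So Morita cancellation does not imply cancellation.

In Section \ref{sec:dimone} we prove that nothing of this kind happens in dimension one and characteristic zero. This removes the hypotheses of being prime or a domain from the characteristic zero theorems of \cite{LeWZ,BHHV} quoted above. The bound is attained by a family of triangular algebras, given in Section \ref{sec:appl}.

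\medskip
\noindent{\sc Theorem B.} \emph{Let $k$ be a field of characteristic zero. Every affine $k$-algebra of Gelfand--Kirillov dimension at most one is strongly cancellative. In dimension two there is a non-cancellative affine algebra which is Morita equivalent to a strongly cancellative one.}
\medskip

Two known ideas enter the construction. The first is the existence of non-free projective ideals in polynomial rings over a division ring, discovered by Ojanguren and Sridharan \cite{OS}. Their endomorphism rings were studied in \cite{KOS}. Endomorphism rings of projective ideals are also a standard source of non-isomorphic rings with isomorphic matrix rings \cite{SmP,Ch}. The second idea is that an automorphism defined modulo a power of $s$ lifts after a variable is adjoined. It belongs to the theory of stably tame automorphisms \cite{SmM}, and a similar device was used for stably equivalent hypersurfaces in \cite{MP}. What has to be added is a way of recovering the ideal from the abstract ring, which is the subject of Section \ref{sec:iso}.

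\subsection{Basic notions, notations and general assumptions}
Throughout, $k$ is a field. Algebras are associative unital $k$-algebras, \emph{affine} means finitely generated, and Morita equivalences are $k$-linear. Variables are always central. We write $Z(A)$ for the center of $A$, and $Z_\red$ for the quotient of a commutative ring $Z$ by its nilradical. The letters $\mathbf u$ and $\mathbf v$ denote tuples of $d$ variables.

An algebra $A$ is \emph{cancellative} if $A[x]\cong B[x]$ implies $A\cong B$ for every algebra $B$. It is \emph{strongly cancellative} if $A[\mathbf u]\cong B[\mathbf v]$ implies $A\cong B$ for every $d$. It is \emph{Morita cancellative} if $A$ and $B$ are Morita equivalent whenever $A[x]$ and $B[x]$ are. When an isomorphism is given, we use it to identify the two polynomial rings. Then $Z(A)[\mathbf u]=Z(B)[\mathbf v]$, and $B$ is the quotient of $A[\mathbf u]$ by the central ideal $(\mathbf v)$. For the basic properties of Azumaya algebras we refer to \cite{KO}.

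\section{Stable coordinates and cancellative polynomial extensions}\label{sec:cancel}
This section prepares the two sides of our examples. The first subsection supplies the isomorphisms between polynomial rings, and the second supplies the cancellative algebras.

\subsection{Lifting a truncated coordinate}
The element $t+sh(t)$ is a coordinate of $R[t]$ modulo $s^2$. In general it is not the reduction of a coordinate of $R[t]$. One more variable removes this obstruction.

\begin{lemma}\label{lem:lift}
Let $R$ be a commutative ring, $s\in R$ and $h\in R[t]$. There is an $R$-automorphism $\Phi$ of $R[t,x]$ such that $\Phi(t)\equiv t+sh(t) \pmod{s^2}$.
\end{lemma}
\begin{proof}
Put
\[
x_1=x+h(t),\qquad t_1=t+sx_1,\qquad x_2=x_1-h(t_1),\qquad t_2=t_1-sx_2 .
\]
Each step is an elementary change of coordinates. Hence $t\mapsto t_2$, $x\mapsto x_2$ defines an automorphism. We have $t_2=t+sh(t_1)$, and $t_1\equiv t\pmod s$.
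\end{proof}

\subsection{A class of strongly cancellative algebras}
\begin{definition}\label{def:S}
A commutative affine domain $R$ has \emph{property $(S)$} if, for every $d$ and every presentation $R[t,\mathbf u]=Z'[\mathbf v]$ as a polynomial ring over a subalgebra $Z'$, the algebra $Z'$ contains $R$ and is a polynomial ring in one variable over $R$.
\end{definition}

We need two classical results.
\begin{enumerate}[(a)]
\item If $R\subseteq Z'\subseteq R[X_1,\dots,X_N]$, where $R$ and $Z'$ are factorial and $Z'$ has transcendence degree one over $R$, then $Z'$ is a polynomial ring in one variable over $R$ \cite[Theorem 4.1]{AEH}.
\item If $R\supseteq\mathbb Q$ and $Z'$ is an $R$-algebra with $Z'[\mathbf v]\cong R[t,\mathbf u]$ over $R$, then $Z'\cong R[t]$ over $R$ \cite{Ha}.
\end{enumerate}

\begin{lemma}\label{lem:S}
Property $(S)$ holds in each of the following cases:
\begin{enumerate}[(i)]
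\item $R$ is an affine factorial domain generated by its units;
\item $k$ has characteristic zero and $R=k[w^2,w^5]\subseteq k[w]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R[t,\mathbf u]=Z'[\mathbf v]$. Then $Z'$ is an affine domain.

(i). The units of $Z'[\mathbf v]$ lie in $Z'$, so $R\subseteq Z'$. The ring $Z'$ is factorial because $Z'[\mathbf v]$ is, and it has transcendence degree one over $R$. Now apply (a).

(ii). Let $\widetilde{Z}'$ be the normalization of $Z'$. The normalization of $R[t,\mathbf u]$ is $k[w,t,\mathbf u]=\widetilde Z'[\mathbf v]$. Its conductor is generated by $w^4$, and it is also extended from the nonzero conductor of $Z'$. Thus $w$ divides, in $\widetilde Z'[\mathbf v]$, a nonzero element of $\widetilde Z'$. It follows that $w\in\widetilde Z'$, so that $R\subseteq\widetilde Z'\cap Z'[\mathbf v]=Z'$. Now apply (b).
\end{proof}

\begin{proposition}\label{prop:cancel}
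Let $\Gamma$ be an algebra whose center $R$ has property $(S)$. Then $\Gamma[t]$ is strongly cancellative and Morita cancellative.
\end{proposition}
\begin{proof}
Suppose that $\Gamma[t,\mathbf u]=B[\mathbf v]$. Taking centers gives $R[t,\mathbf u]=Z(B)[\mathbf v]$. By property $(S)$, the $R$-algebra $R[t,\mathbf u]/(\mathbf v)\cong Z(B)$ is isomorphic to $R[t]$. Therefore
\[
B\cong\Gamma[t,\mathbf u]/(\mathbf v)\cong\Gamma\otimes_R\big(R[t,\mathbf u]/(\mathbf v)\big)\cong\Gamma[t].
\]
Suppose instead that $\Gamma[t,\mathbf u]$ and $B[\mathbf v]$ are only Morita equivalent. The equivalence identifies their centers and is linear over them. So it induces a Morita equivalence between the quotients by $(\mathbf v)$, and the first isomorphism in the display may be replaced by this equivalence.
\end{proof}

\section{Projective ideals attached to a split divisor}\label{sec:ideals}
Here we construct the orders $A_g$, and compare their matrix rings and their polynomial rings.

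\subsection{The ideals and their orders}
\begin{definition}\label{def:datum}
A \emph{split datum} $(R,\Lambda_0,s)$ of degree $n\geq2$ consists of:
\begin{itemize}
\item an affine factorial domain $R$ which is generated by its units;
\item an Azumaya $R$-algebra $\Lambda_0$ of degree $n$ which is a domain;
\item a prime element $s\in R$ such that $\Lambda_0/s\Lambda_0\cong M_n(R/sR)$ as $R$-algebras.
\end{itemize}
\end{definition}

Such data exist over every field, see Subsection \ref{ssec:examples}. We fix one until the end of Section \ref{sec:iso}. Let $F$ be the fraction field of $R$, and put
\[
D=\Lambda_0\otimes_RF,\qquad Z=R[t],\qquad \Lambda=\Lambda_0[t]\subseteq D[t].
\]
Then $D$ is a division algebra. A bar denotes reduction modulo $s^2$.

Matrix units lift modulo nilpotent ideals, and an Azumaya algebra of degree one is its base ring. Hence $\ov\Lambda_0\cong M_n(\ov R)$. We fix such an identification, with matrix units $e_{pq}$. It gives $\ov\Lambda=M_n(\ov Z)$.

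For $g\in Z$, consider the column $v_g=(1,g,\dots,g^{n-1})^{T}$ over $\ov Z$ and the matrices
\[
u_g=1+\sum_{l=1}^{n-1}g^le_{l+1,1},\qquad e_g=u_ge_{11}u_g^{-1}=v_g\,(1,0,\dots,0).
\]
The right ideal $e_g\ov\Lambda$ consists of the matrices all of whose columns lie in $\ov Zv_g$. Both $e_g$ and $1-e_g$ are idempotents which generate $\ov\Lambda$ as a two-sided ideal, since $n\geq 2$. We define
\begin{equation}\label{eq:PA}
P_g=\big\{X\in\Lambda\mid \ov X\in e_g\ov\Lambda\big\},\qquad
A_g=\big\{X\in D[t]\mid XP_g\subseteq P_g\big\}.
\end{equation}
Thus $P_g$ is a right ideal of $\Lambda$ containing $s^2\Lambda$. Since $P_g\otimes_RF=D[t]$, left multiplication identifies $A_g$ with $\End_\Lambda(P_g)$. Moreover $A_g\otimes_RF=D[t]$.

\begin{proposition}\label{prop:progen}
The module $P_g$ is a progenerator. Consequently $A_g$ is Morita equivalent to $\Lambda$. It is an affine noetherian domain, and it is Azumaya of degree $n$ over its center $Z$.
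\end{proposition}
\begin{proof}
The module $\Lambda/P_g\cong(1-e_g)\ov\Lambda$ is a direct summand of $\Lambda/s^2\Lambda$. So it has projective dimension at most one over $\Lambda$, and $P_g$ is projective. It is finitely generated since $\Lambda$ is noetherian. Its trace ideal contains $\Lambda P_g$. This two-sided ideal contains $s^2$ and a lift of $e_g$, so it equals $\Lambda$.

The endomorphism ring of a progenerator over an Azumaya $Z$-algebra is Azumaya over $Z$. In particular it is a finite $Z$-module. Finally, $A_g$ is a subring of the domain $D[t]$ with $A_g\otimes_RF=D[t]$, so it is a domain of degree $n$.
\end{proof}

For $g=0$ we have $P_0=Q[t]$, where $Q\subseteq\Lambda_0$ is the preimage of $e_{11}\ov\Lambda_0$. The same proof shows that $Q$ is a progenerator over $\Lambda_0$. Hence
\begin{equation}\label{eq:A0}
A_0=\Lambda_1[t],\qquad\text{where }\Lambda_1=\End_{\Lambda_0}(Q)\text{ has center }R .
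\end{equation}

\subsection{Matrix rings and polynomial rings}
\begin{proposition}\label{prop:matrix}
For every $g\in Z$ and every $r\geq2$ we have $P_g^{\,r}\cong P_0^{\,r}$. Hence $M_r(A_g)\cong M_r(\Lambda_1)[t]$.
\end{proposition}
\begin{proof}
Let $U=\mathrm{diag}(u_g,\dots,u_g)\in\mathrm{GL}_r(\ov\Lambda)$. We claim that $U$ is a product of elementary $r\times r$ matrices over $\ov\Lambda$.

Regard $U$ as a matrix over $\ov Z$ with rows and columns indexed by pairs $(\alpha,p)$, where $1\leq\alpha\leq r$ and $1\leq p\leq n$. It is a product of transvections $E_{(\alpha,p),(\alpha,1)}(c)$ with $p\neq1$. Choose $\beta\neq\alpha$. Then
\[
E_{(\alpha,p),(\alpha,1)}(c)=\big[E_{(\alpha,p),(\beta,1)}(c),\,E_{(\beta,1),(\alpha,1)}(1)\big],
\]
where the bracket is the group commutator. Each of the two matrices in the bracket differs from the identity in a single off-diagonal block. So both are elementary over $\ov\Lambda$, which proves the claim.

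It follows that $U$ lifts to some $\widetilde U\in\mathrm{GL}_r(\Lambda)$. As $u_ge_{11}\ov\Lambda=e_g\ov\Lambda$, left multiplication by $\widetilde U$ maps $P_0^{\,r}\subseteq\Lambda^r$ onto $P_g^{\,r}$. Now take endomorphism rings and use \eqref{eq:A0}.
\end{proof}

\begin{proposition}\label{prop:cyl}
For every $h\in Z$ there is an isomorphism of $R$-algebras $A_t[x]\cong A_{t+sh}[x]$.
\end{proposition}
\begin{proof}
Take $\Phi$ as in Lemma \ref{lem:lift}, and extend it to $\Lambda[x]=\Lambda_0\otimes_RR[t,x]$ by the identity of $\Lambda_0$. Modulo $s^2$, it fixes the matrix units and sends $e_t$ to $e_{t+sh}$. Therefore it maps $P_t[x]$ onto $P_{t+sh}[x]$, and it induces an isomorphism between their endomorphism rings. These are $A_t[x]$ and $A_{t+sh}[x]$.
\end{proof}

\section{The isomorphism problem for the orders}\label{sec:iso}
For $m\geq2$, we put
\[
g_m=t+st^m,\qquad P(m)=P_{g_m},\qquad A(m)=A_{g_m}.
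\]
Our goal is to show that the ring $A(m)$ determines $m$. We first recover the pair $P(m)\subseteq\Lambda$ from $A(m)$, together with the degree in $t$. We then read off $m$ from this pair.

\subsection{Recovering the ideal from its order}
\begin{lemma}\label{lem:deg0}
For every $m\geq 2$ we have $A(m)\cap D=R+s^2\Lambda_0$.
\end{lemma}
\begin{proof}
Write $g=g_m$ and $P=P(m)$. The inclusion $\supseteq$ follows from $s^2\Lambda\subseteq P\subseteq\Lambda$. Conversely, let $X\in D$ satisfy $XP\subseteq P$.

Let $I$ be the right ideal of $\Lambda_0$ generated by the coefficients, with respect to $t$, of the elements of $P$. Since $XP\subseteq\Lambda_0[t]$, we have $XI\subseteq\Lambda_0$. For $0\leq l<n$, the coefficient of $t^l$ in a lift of $e_g$ is congruent to $e_{l+1,1}$ modulo $s$. Hence $I+s\Lambda_0=\Lambda_0$. As $s^2\in I$, this gives $I=\Lambda_0$. Thus $X\in\Lambda_0$.

Now $\ov Xv_g=\lambda v_g$ for some $\lambda\in\ov Z$. In $\ov Z$ we have $t=g-sg^m$, so $\ov Z$ is the polynomial ring $\ov R[g]$. The entries of $\ov X$ lie in $\ov R$. Therefore every entry of $\ov Xv_g$ has degree at most $n-1$ in $g$. Its last entry is $\lambda g^{n-1}$, which forces $\lambda\in\ov R$. Comparing the coefficients of the powers of $g$, we obtain $\ov X=\lambda$.
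\end{proof}

\begin{lemma}\label{lem:recover}
For every $g\in Z$ we have $P_g=s^2A_g\Lambda$.
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ holds because $s^2\Lambda\subseteq P_g$ and $A_gP_g\subseteq P_g$.

For the converse, let $f\in\Lambda$ be a lift of $1-e_g$, so that $fP_g\subseteq s^2\Lambda$. For $X\in P_g$ and $Y\in\Lambda$ we get $s^{-2}XYf\,P_g\subseteq X\Lambda\subseteq P_g$. In other words, $XYf\in s^2A_g$. Hence $s^2A_g\Lambda$ contains $X\Lambda f\Lambda$. It also contains $s^2X\Lambda$. Since $\Lambda f\Lambda+s^2\Lambda=\Lambda$, it contains $X$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every ring isomorphism $A(m)\to A(m')$ extends to an automorphism $\psi$ of $D[t]$ which preserves the degree in $t$ and satisfies
\[
\psi(\Lambda)=\Lambda,\qquad\psi(s\Lambda)=s\Lambda,\qquad\psi(P(m))=P(m').
\]
\end{proposition}
\begin{proof}
The isomorphism restricts to an automorphism of the common center $Z=R[t]$. This preserves $R$, which is the subring generated by the units of $Z$. So it sends $t$ to $\mu t+\rho$, with $\mu\in R^\times$ and $\rho\in R$.

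Inverting the nonzero elements of $R$, we obtain an automorphism $\psi$ of $D[t]$. The units of $D[t]$ are the nonzero elements of $D$, so $\psi(D)=D$. It follows that $\psi$ preserves degrees. By Lemma \ref{lem:deg0}, it also preserves the ring $\fk B=R+s^2\Lambda_0$.

Let $N$ be the additive span of the commutators $XY-YX$ in $\Lambda_0$. It is an $R$-submodule. It generates $\Lambda_0$ both as a two-sided ideal and as an $R$-algebra. Indeed, by Nakayama's lemma both assertions can be checked on geometric fibres, where $N$ spans the matrices of trace zero and $n\geq 2$.

The commutators of $\fk B$ span $s^4N$. The two-sided ideal $\fk J$ of $\fk B$ which they generate therefore satisfies
\[
s^8\Lambda_0\subseteq\fk J\subseteq s^4\Lambda_0 .
\]
Since $R$ is a direct summand of $\Lambda_0$, the radical of $R\cap\fk J$ is $sR$. Thus $\psi(s)\in R^\times s$.

From $\psi(s^4N)=s^4N$ we now deduce $\psi(N)=N$, and hence $\psi(\Lambda_0)=\Lambda_0$. As $\psi(Z)=Z$, this gives $\psi(\Lambda)=\Lambda$ and $\psi(s\Lambda)=s\Lambda$. The last equality follows from Lemma \ref{lem:recover}.
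\end{proof}

\subsection{A numerical invariant}
\begin{lemma}\label{lem:min}
The least degree in $t$ of an element of $P(m)\smallsetminus s\Lambda$ is $m+n-3$.
\end{lemma}
\begin{proof}
Write $g=g_m$, and let $X\in P(m)\smallsetminus s\Lambda$. Some column of $\ov X$ has the form $\varphi v_g$ with $\varphi\notin s\ov Z$. Its entries $c_l=\varphi g^l$, for $0\leq l<n$, have degree at most $\deg X$. In $\ov Z$ we have
\[
c_{n-1}-t\,c_{n-2}=\varphi g^{n-2}(g-t)=s\varphi\,t^{m+n-2}.
\]
Since $s\varphi\neq0$, the right-hand side has degree at least $m+n-2$. Hence $\deg X\geq m+n-3$.

For the other inequality, take $\varphi=1-(n-1)st^{m-1}$. Then
\[
\varphi g^l=t^l+(l-n+1)\,s\,t^{m+l-1}\qquad(0\leq l<n).
\]
For $l\leq n-2$ this has degree at most $m+n-3$. For $l=n-1$ it equals $t^{n-1}$, and $n-1\leq m+n-3$ because $m\geq2$. So the matrix $\varphi e_g$ has degree at most $m+n-3$. It has a lift to $\Lambda$ of the same degree, and this lift lies in $P(m)\smallsetminus s\Lambda$.
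\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $(R,\Lambda_0,s)$ be a split datum of degree $n$. The algebras $A(m)$, for $m\geq2$, are affine noetherian domains which are Azumaya of degree $n$ over $R[t]$. They have the following properties.
\begin{enumerate}[(i)]
\item They are pairwise non-isomorphic as rings.
\item The algebras $A(m)[x]$ are all isomorphic. In particular, no $A(m)$ is cancellative.
\item For each $r\geq2$, the algebras $M_r(A(m))$ are all isomorphic, and they are strongly cancellative.
\item Each $A(m)$ is Morita cancellative, and is Morita equivalent to the strongly cancellative domain $\Lambda_0[t]$. Its center $R[t]$ is strongly cancellative.
\end{enumerate}
\end{theorem}
\begin{proof}
The first sentence is Proposition \ref{prop:progen}. By Proposition \ref{prop:rigid}, an isomorphism $A(m)\cong A(m')$ preserves the number computed in Lemma \ref{lem:min}. This gives (i). Item (ii) is Proposition \ref{prop:cyl} with $h=t^m$.

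By Lemma \ref{lem:S}(i), the ring $R$ has property $(S)$. So Proposition \ref{prop:cancel} applies with $\Gamma$ equal to $M_r(\Lambda_1)$, to $\Lambda_0$ and to $R$. The first choice, together with Proposition \ref{prop:matrix}, gives (iii). The other two give (iv), since Morita cancellation depends only on the Morita class.
\end{proof}

\section{Cancellation in Gelfand--Kirillov dimension one}\label{sec:dimone}
In this section $k$ has characteristic zero. We prove the first half of Theorem B. Either the reduced center is preserved by the given isomorphism, and then cancellation is formal, or it is a polynomial ring. In the second case we show that the algebra is a constant family over the affine line.

\subsection{Algebras with a connection over the line}
We use the theorem of Raghunathan and Ramanathan \cite{RR} in the following form (see also \cite{Gi}). Over a field $K$ of characteristic zero, every torsor on $\mathbb A^1_K$ under a connected reductive $K$-group is pulled back from $K$.

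\begin{lemma}\label{lem:constant}
Let $K$ be a field of characteristic zero, and let $A$ be a $K[t]$-algebra which is finite as a $K[t]$-module. Assume that $A$ has a $K$-linear derivation $\delta$ with $\delta(t)=1$. Then $A\cong(A/tA)[t]$.
\end{lemma}
\begin{proof}
The torsion submodule of $A$ is finite-dimensional over $K$ and is stable under $\delta$. On it we have $\delta t-t\delta=1$, so it is zero by taking traces. Hence $A$ is free over $K[t]$, say of rank $q$. A basis defines a morphism from $\mathbb A^1_K$ to the scheme of algebra structures on $K^q$, on which $\mathrm{GL}_q$ acts.

Let $c$ be an element of an algebraic closure $K^a$, and let $A_c$ be the fibre at $t=c$. Solving $\delta a=0$ in formal power series shows that $K^a[[t-c]]\otimes_{K[t]}A$ has a basis in the kernel of $\delta$. This kernel is a $K^a$-subalgebra which maps isomorphically onto $A_c$. So the generic point of the line is mapped into the orbit of $A_c$. This holds for every $c$, and hence all the fibres lie in one orbit.

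That orbit is $\mathrm{GL}_q/G$, where $G$ is the automorphism group of the $K$-algebra $A/tA$. The line is reduced, so our morphism factors through the orbit. Consequently the scheme $X$ of isomorphisms from $(A/tA)[t]$ to $A$ is a $G$-torsor on $\mathbb A^1_K$. It has a $K$-point over $t=0$, and we must show that it has a section.

Let $G^0$ be the identity component of $G$, and let $U$ be its unipotent radical. The finite \'etale cover $X/G^0$ of $\mathbb A^1_K$ is constant, since the characteristic is zero. So it has a section through the image of our point. This reduces $X$ to a $G^0$-torsor $X^0$ which is trivial over $t=0$. By the theorem quoted above, the $G^0/U$-torsor $X^0/U$ is constant, and hence trivial. The preimage of a section is a $U$-torsor on an affine scheme. It is trivial because $U$ is an iterated extension of additive groups.
\end{proof}

\subsection{The cancellation theorem}
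We need two more published results.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item Let $A$ be affine with $\GK A\leq1$. Then its prime radical is nilpotent, and the quotient by it is a finite module over its center, which is affine of dimension at most one \cite{SSW}.
\item Let $E[\mathbf u]=E'[\mathbf v]$, where $E$ and $E'$ are commutative domains of transcendence degree one over $k$. If $E\neq E'$, then both are polynomial rings in one variable over the algebraic closure of $k$ in $E$ \cite[Theorem 3.3]{AEH}.
\end{enumerate}

\begin{theorem}\label{thm:dimone}
Over a field of characteristic zero, every affine algebra $A$ with $\GK A\leq1$ is strongly cancellative.
\end{theorem}
\begin{proof}
Let $C=A[\mathbf u]=B[\mathbf v]$. Then $B$ is affine and $\GK B=\GK A$. In this proof, put
\[
Z=Z(A),\qquad Z'=Z(B),\qquad W=Z_\red[\mathbf u]=Z'_\red[\mathbf v].
\]
By (c), $Z_\red$ embeds in a reduced affine commutative algebra of dimension at most one. So $Z$ has finitely many minimal primes, and the quotient by each of them embeds in an affine domain of dimension at most one. The same is true of $Z'$. The rings $Z$, $Z'$ and $Z(C)$ have the same idempotents, which are finite in number. We may therefore assume that there are no nontrivial ones. The proof has five steps.

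\smallskip
\emph{1) If $Z_\red=Z'_\red$ in $W$, then $A\cong B$.} The $Z$-endomorphism of $Z[\mathbf u]$ sending $\mathbf u$ to $\mathbf v$ is an automorphism modulo nilpotents. After composing it with a lift of the inverse, we get a map which is the identity modulo a finitely generated, hence nilpotent, ideal of $Z$. So it is an automorphism. It extends to an automorphism of $C=A\otimes_ZZ[\mathbf u]$ which carries $(\mathbf u)$ to $(\mathbf v)$. Hence $A\cong B$.

This covers all finite-dimensional algebras. For them, $Z_\red$ and $Z'_\red$ are both the set of elements of $W$ which are algebraic over $k$. From now on we assume that $Z_\red\neq Z'_\red$.

\smallskip
\emph{2) There is a finite extension $K$ of $k$ such that $Z_\red=K[t]$ and $Z'_\red=K[t']$.} The minimal primes of $Z(C)$ have the form $\fk p[\mathbf u]=\fk p'[\mathbf v]$, where $\fk p$ and $\fk p'$ are minimal primes of $Z$ and $Z'$. For at least one of them, the subrings $Z/\fk p$ and $Z'/\fk p'$ of $(Z/\fk p)[\mathbf u]$ are different. Otherwise every element of $Z_\red$ would have degree zero in $\mathbf v$, and conversely.

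These two subrings are not algebraic over $k$, since then they would coincide. By (d), they are $K[t]$ and $K[t']$, and $K$ is finite over $k$. Both are algebraically closed in $K[t,\mathbf u]$, so neither contains the other. Thus $t$ has positive degree in $\mathbf v$, and so does every nonconstant polynomial in $t$. We deduce the following fact.
\begin{equation}\label{eq:star}
\text{No nonzero proper ideal of $K[t,\mathbf u]$ is extended from both $K[t]$ and $K[t']$.}
\end{equation}
Suppose that $Z$ has another minimal prime. As $\mathrm{Spec}\,Z$ is connected, we can choose one, say $\fk q$, with $\fk p+\fk q\neq Z$. The image of $\fk q[\mathbf u]=\fk q'[\mathbf v]$ in $K[t,\mathbf u]$ then contradicts \eqref{eq:star}. This proves the step.

The separable extension $K$ lifts uniquely modulo nil ideals. So it lifts to a subfield of $Z(C)$ which is contained in both $Z$ and $Z'$. We also choose lifts $t\in Z$ and $t'\in Z'$.

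\smallskip
\emph{3) The algebra $A$ is a finite $K[t]$-module.} Let $V$ be a finite-dimensional $K$-subspace which generates $A$ and contains $1$ and $t$. Suppose that $K(t)\otimes_{K[t]}A$ is infinite-dimensional. Then $V^j$ contains $j+1$ elements which are independent over $K[t]$. Hence $\dim_KV^{2j}\geq(j+1)^2$ for all $j$, which is impossible.

So for some $j$ there is a nonzero $f\in K[t]$ with $fV^{j+1}\subseteq K[t]V^j$. Since finiteness of a module is a Zariski local property, the set
\[
I=\big\{f\in K[t]\mid A[f^{-1}]\text{ is finite over }K[t][f^{-1}]\big\}
\]
is a radical ideal. We have just seen that it is not zero. Define $I'\subseteq K[t']$ in the same way for $B$.

Let $S\subseteq Z(C)$ be generated by the subrings $K[t,\mathbf u]$ and $K[t',\mathbf v]$. Each of them maps isomorphically onto $S_\red=W$. Hence $S$ is generated over each of them by finitely many nilpotent elements, and it is finite over each of them. Let $J$ be the radical ideal of those $h\in S$ for which $C[h^{-1}]$ is finite over $S[h^{-1}]$.

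For $h\in K[t,\mathbf u]$, this condition means that $C[h^{-1}]$ is finite over $K[t,\mathbf u][h^{-1}]$. It holds if $h\in I[\mathbf u]$. Conversely, if it holds, then specializing $\mathbf u$ shows that $h(t,\mathbf c)\in I$ for all $\mathbf c\in K^d$. Since $K$ is infinite, this gives $h\in I[\mathbf u]$.

Thus the image of $J$ in $W$ is $IW$. By symmetry it is also $I'W$. Now \eqref{eq:star} gives $I=K[t]$, as required.

\smallskip
\emph{4) There is a $K$-linear derivation $\delta$ of $A$ with $\delta(t)=1$.} Derivations preserve the center, and they form a $Z$-module. So the images in $K[t]$ of the elements $\delta(t)$ form an ideal $(f)$.

Let $\partial_i$ be the derivation $\partial/\partial v_i$ of $C$. For each $\mathbf c\in K^d$, the map $a\mapsto(\partial_ia)|_{\mathbf u=\mathbf c}$ is a derivation of $A$. Since $K$ is infinite, it follows that $f$ divides $\partial_it$ in $W$, for every $i$.

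In $W=K[t',\mathbf v]$ some $\partial_it$ is nonzero, and its degree in $\mathbf v$ is smaller than that of $t$. Hence $f$ is a nonzero constant. So $\delta(t)$ is a unit of $Z$ for some $\delta$, and we divide $\delta$ by this unit.

\smallskip
\emph{5) Conclusion.} By Lemma \ref{lem:constant}, we have $A\cong\Gamma[t]$ with $\Gamma$ finite-dimensional. By symmetry, $B\cong\Gamma'[t']$ with $\Gamma'$ finite-dimensional. Then $\Gamma[t,\mathbf u]\cong\Gamma'[t',\mathbf v]$. The finite-dimensional case, settled in step 1), gives $\Gamma\cong\Gamma'$. Therefore $A\cong B$.
\end{proof}

\section{Application to quantum tori, division algebras and cusps}\label{sec:appl}
It remains to exhibit split data, and to treat dimension two over fields whose Brauer group may vanish. This will complete the proofs of Theorems A and B.

\subsection{Examples of split data}\label{ssec:examples}
\begin{example}\label{ex:any}
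Let $k$ be arbitrary. Put $a=z^2-z\in k[z]$, and consider
\[
R_0=k[a^{\pm1},(1+4a)^{-1}]\ \subseteq\ E=R_0[z].
\]
Since $(2z-1)^2=1+4a$, the domain $E$ is a Galois extension of $R_0$. It is free of rank two, and its nontrivial automorphism is $\tau(z)=1-z$.

The skew Laurent ring $\Lambda_0=E[y^{\pm1};\tau]$ is a domain. It is a cyclic Azumaya algebra of degree two over $R=R_0[b^{\pm1}]$, where $b=y^2$. The ring $R$ is smooth, factorial and generated by its units. For $s=b-1$, the quotient $\Lambda_0/s\Lambda_0$ is the skew group ring of $\langle\tau\rangle$ over $E$, that is, $\End_{R_0}(E)\cong M_2(R_0)$.

So $(R,\Lambda_0,s)$ is a split datum, and $R[t]$ has dimension three.
\end{example}

\begin{example}\label{ex:brauer}
Let $H$ be a central division $k$-algebra of degree $n\geq2$. Let $s\in k[z]$ be the minimal polynomial of a generator of a separable maximal subfield of $H$. Put $R=k[z^{\pm1}]$ and $\Lambda_0=H[z^{\pm1}]$. The field $R/sR$ splits $H$, so $(R,\Lambda_0,s)$ is a split datum. Here $R[t]$ has dimension two.

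Every right ideal of $\Lambda_0$ is principal, so $\Lambda_1\cong\Lambda_0$. Hence $M_r(A(m))\cong M_r(H[z^{\pm1},t])$ for all $r\geq2$.
\end{example}

An affine algebra which is finite over its center has the same Gelfand--Kirillov dimension as that center. So Theorem A follows by applying Theorem \ref{thm:main} to these two examples.

When $2$ is invertible, the ideals can be written down very simply.

\begin{example}\label{ex:torus}
Let $\mathrm{char}\,k\neq2$, and consider the quantum torus
\[
\Lambda_0=k\langle i^{\pm1},j^{\pm1}\rangle/(ij+ji).
\]
It is an Azumaya domain over $R=k[i^{\pm2},j^{\pm2}]$. Take $s=j^2-1$.

Modulo $s^2$, the central element $\beta=1+s/2$ is a square root of $j^2$. The element $e=(1+\beta^{-1}j)/2$ is then an idempotent with $iei^{-1}=1-e$. So we may take $e_{11}=e$ and $e_{21}=ie$.

In $k[j^{\pm1}]$ we have $e\equiv1$ modulo $(j-1)^2$ and $e\equiv0$ modulo $(j+1)^2$. Hence $Q=(j+1)^2\Lambda_0$ is free, and
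\[
P(m)=(j^2-1)^2\Lambda+\Big(1+\big(t+(j^2-1)t^m\big)i\Big)(j+1)^2\Lambda,\qquad\Lambda=\Lambda_0[t].
\]
The endomorphism rings of these right ideals are pairwise non-isomorphic and have isomorphic polynomial rings. Their $2\times2$ matrix rings are all isomorphic to $M_2(\Lambda)$.
\end{example}

\begin{remark}
Over an algebraically closed field of characteristic zero, the dimension in Theorem A cannot be lowered. Indeed, let $A$ be a non-cancellative affine domain of dimension at most two. By Theorem \ref{thm:dimone} and the theorem of Bell and Zhang \cite{BZ}, it is commutative. Comparing centers then shows that no $M_r(A)$ is cancellative.
\end{remark}

\subsection{Triangular algebras over a cusp}
If zero divisors are allowed, dimension two is reached over every field of characteristic zero. For a commutative ring $Z$ and an invertible $Z$-module $L$, put
\[
T(L)=\begin{pmatrix}Z&L\\0&Z\end{pmatrix}.
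\]
This is the endomorphism ring of the progenerator $(L\otimes_Ze_{11}T(Z))\oplus e_{22}T(Z)$ over $T(Z)$. So all the $T(L)$ are Morita equivalent.

\begin{proposition}\label{prop:cusp}
Let $\mathrm{char}\,k=0$, $R=k[w^2,w^5]$ and $Z=R[t]$. Then $T(Z)$ is strongly cancellative. There are invertible $Z$-modules $L_2,L_3,\dots$ such that the algebras $T(L_m)$ are pairwise non-isomorphic, while the algebras $T(L_m)[x]$ are all isomorphic.
\end{proposition}
\begin{proof}
We have $T(Z)=T(R)[t]$, and $T(R)$ has center $R$. So the first assertion follows from Lemma \ref{lem:S}(ii) and Proposition \ref{prop:cancel}.

Put $s=w^2$. The conductor of $R$ in $k[w]$ is $(w^4)$, and the quotient of $R$ by it is $\ov R=k[s]/(s^2)$. Let $\mathbf t$ stand for $t$ or for $(t,x)$. The rings $k[w,\mathbf t]$ and $\ov R[\mathbf t]$ have trivial Picard groups, and the units of $k[w,\mathbf t]$ are constants. The units--Picard sequence of the conductor square \cite[Chapter IX, \S5]{Bass} therefore gives a natural isomorphism
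\[
\Pic(R[\mathbf t])\cong\big(k[w,\mathbf t]/(w^4)\big)^\times\big/\,\ov R[\mathbf t]^\times .
\]
The nilradical of $k[w,\mathbf t]/(w^4)$ is $w\ov R[\mathbf t]\oplus s\ov R[\mathbf t]$. Hence each class on the right has a unique representative $\exp(wg)$ with $g\in\ov R[\mathbf t]$. Let $L(g)$ be the corresponding module, and put $L_m=L(t+st^m)$.

The automorphism $\Phi$ of Lemma \ref{lem:lift}, for $h=t^m$, carries the class of $L(t)[x]$ to that of $L_m[x]$. Therefore $T(L_m)[x]\cong T(L(t))[x]$ for every $m$.

The center of $T(L)$ is $Z$, and its largest nil ideal is the $Z$-module $L$. So an isomorphism $T(L_m)\cong T(L_{m'})$ yields a $k$-automorphism $\sigma$ of $Z$ which carries the class of $L_m$ to that of $L_{m'}$. This automorphism extends to the normalization $k[w,t]$ and preserves the conductor. It follows that
\[
\sigma(w)=\lambda w,\qquad\sigma(t)=\mu t+\rho,
\]
with $\lambda,\mu\in k^\times$ and $\rho\in k[w]\cap Z=R$. Thus $\sigma$ acts on $\Pic(Z)=\ov R[t]$ by
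\[
g(s,t)\longmapsto\lambda\, g(\lambda^2s,\mu t+\rho).
\]
This preserves the degree in $t$, so $m=m'$.
\end{proof}

Theorem \ref{thm:dimone} and Proposition \ref{prop:cusp} together prove Theorem B. Being affine and the Gelfand--Kirillov dimension are both Morita invariants. So we obtain the following.

\begin{corollary}
Over any field of characteristic zero, the least Gelfand--Kirillov dimension of an affine algebra whose Morita class contains both cancellative and non-cancellative algebras is two.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} shows that cancellation does not descend from $M_r(A)$ to $A$. Our construction does not decide whether it always ascends from $A$ to $M_r(A)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEH} S.~S. Abhyankar, P.~Eakin and W.~Heinzer, \emph{On the uniqueness of the coefficient ring in a polynomial ring}, J. Algebra \textbf{23} (1972), 310--342.

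\bibitem{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{BHHV} J.~Bell, M.~Hamidizadeh, H.~Huang and H.~Venegas, \emph{Noncommutative analogues of a cancellation theorem of Abhyankar, Eakin, and Heinzer}, Beitr. Algebra Geom. \textbf{62} (2021), 295--315.

\bibitem{BZ} J.~Bell and J.~J. Zhang, \emph{Zariski cancellation problem for noncommutative algebras}, Selecta Math. (N.S.) \textbf{23} (2017), 1709--1737.

\bibitem{Ch} A.~W. Chatters, \emph{Non-isomorphic rings with isomorphic matrix rings}, Proc. Edinburgh Math. Soc. \textbf{36} (1993), 339--348.

\bibitem{Da} W.~Danielewski, \emph{On the cancellation problem and automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem{Gi} P.~Gille, \emph{Torseurs sur la droite affine}, Transform. Groups \textbf{7} (2002), 231--245; erratum, ibid. \textbf{10} (2005), 267--269.

\bibitem{Ha} E.~Hamann, \emph{On the $R$-invariance of $R[X]$}, J. Algebra \textbf{35} (1975), 1--16.

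\bibitem{Ho} M.~Hochster, \emph{Nonuniqueness of coefficient rings in a polynomial ring}, Proc. Amer. Math. Soc. \textbf{34} (1972), 81--82.

\bibitem{HTW} H.~Huang, X.~Tang and X.~Wang, \emph{A survey on Zariski cancellation problems for noncommutative and Poisson algebras}, Contemp. Math., Amer. Math. Soc., 2024.

\bibitem{KO} M.-A. Knus and M.~Ojanguren, \emph{Th\'eorie de la descente et alg\`ebres d'Azumaya}, Lecture Notes in Math. \textbf{389}, Springer, 1974.

\bibitem{KOS} M.-A. Knus, M.~Ojanguren and R.~Sridharan, \emph{Quadratic forms and Azumaya algebras}, J. Reine Angew. Math. \textbf{303/304} (1978), 231--248.

\bibitem{LeWZ} O.~Lezama, Y.-H. Wang and J.~J. Zhang, \emph{Zariski cancellation problem for non-domain noncommutative algebras}, Math. Z. \textbf{292} (2019), 1269--1290.

\bibitem{LuWZ} D.-M. Lu, Q.-S. Wu and J.~J. Zhang, \emph{A Morita cancellation problem}, Canad. J. Math. \textbf{72} (2020), 708--731.

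\bibitem{MP} L.~Moser-Jauslin and P.-M. Poloni, \emph{Embeddings of a family of Danielewski hypersurfaces and certain $\mathbb C^+$-actions on $\mathbb C^3$}, Ann. Inst. Fourier \textbf{56} (2006), 1567--1581.

\bibitem{OS} M.~Ojanguren and R.~Sridharan, \emph{Cancellation of Azumaya algebras}, J. Algebra \textbf{18} (1971), 501--505.

\bibitem{RR} M.~S. Raghunathan and A.~Ramanathan, \emph{Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. \textbf{93} (1984), 137--145.

\bibitem{SSW} L.~W. Small, J.~T. Stafford and R.~B. Warfield, \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

\bibitem{SmM} M.~K. Smith, \emph{Stably tame automorphisms}, J. Pure Appl. Algebra \textbf{58} (1989), 209--212.

\bibitem{SmP} S.~P. Smith, \emph{An example of a ring Morita equivalent to the Weyl algebra $A_1$}, J. Algebra \textbf{73} (1981), 552--555.

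\bibitem{TVZ} X.~Tang, H.~J. Venegas Ram\'irez and J.~J. Zhang, \emph{Cancellation problem for AS-regular algebras of dimension three}, Pacific J. Math. \textbf{312} (2021), 233--256.

\end{thebibliography}

\end{document}
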